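\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\ida{\mathfrak a}
\newcommand\idb{\mathfrak b}
\newcommand\idc{\mathfrak c}
\newcommand\Sg{\mathfrak S}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}

\title{Linear relations among phylogenetic invariants\\ for the general Markov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phylogenetic ideal of the 2-state general Markov model is generated by
$3\times3$ minors of flattenings. Allman and Rhodes proved this for binary
trees, and work of Draisma--Kuttler and Raicu extends it to all trees. We show
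that, for every tree, all relations among these cubics are generated by linear
ones. In particular, the secant line variety of every Segre product of complex
projective spaces satisfies property $N_{3,2}$. The result is sharp: the next
step of the resolution is not linear for any tree with at least four leaves,
except the binary quartet, and the analogous statement for edge invariants
fails for every number of states greater than two.
\end{abstract}

\section{Introduction}

A Markov model of evolution on a tree assigns a probability to each pattern of
states that may be observed in a collection of taxa. These probabilities are
polynomials in the parameters of the model, so they sweep out a dense subset of
an algebraic variety. The polynomials vanishing on that variety are the
\emph{phylogenetic invariants}, and a basic task of Algebraic Statistics is to
understand the ideal that they form.

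For the general Markov model with two states, the generators of this ideal are
known. Allman and Rhodes \cite{AR}, confirming a conjecture of Pachter and
Sturmfels \cite{PS}, showed that for a binary tree they are the $3\times3$
minors of the matrices obtained by flattening the joint distribution along
edges. Draisma and Kuttler \cite{DK} then reduced arbitrary trees to star
trees, and Raicu \cite{Rai} settled star trees by proving the conjecture of
Garcia, Stillman and Sturmfels \cite{GSS}. As observed in \cite{ARSZ}, minors of
flattenings therefore generate the ideal for every tree.

\smallskip

In this paper we pass from generators of the ideal to a presentation of it. Our
main result, Theorem \ref{thm:main}, says that for any tree every relation
$\sum g_if_i=0$ among minimal cubic generators $f_i$ is a consequence of
relations in which the $g_i$ are linear forms. It is stated in Section
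\ref{sec:ideals} and proved in Section \ref{sec:trees}. Internal vertices may
have any valency, and leaves any number of observed states.

As an illustration, take the binary 5-taxon tree with splits $12|345$ and
$123|45$. Its ideal lies in a ring with 32 variables, and is generated by the
$3\times3$ minors of a $4\times8$ and an $8\times4$ matrix. These minors span a
space of dimension 384, and the ideal has dimension 9360 in degree 4. There are
thus $32\cdot384-9360=2928$ independent linear relations. The theorem says that
no others are needed, even though the two matrices share all their entries.

\smallskip

For a star tree the variety is the secant line variety of a Segre product, and
our theorem says that it has property $N_{3,2}$. (Property $N_{3,p}$ means that
the ideal is generated by cubics and that the following $p-1$ steps of its
resolution are linear.) This was known for matrices, by Lascoux \cite{Las}, and
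for $2\times2\times2\times2$ tensors, by a computer calculation published by
Landsberg and Weyman \cite{LW}. We use both facts. For the Segre varieties
themselves, Rubei \cite{Rub} found exactly how long the resolution stays linear.
Property $N_{3,p}$ has recently been proved for secant varieties of
sufficiently positive embeddings by Choi, Lacini, Park and Sheridan
\cite{CLPS}, with effective bounds by Lacini \cite{Lac}. Segre embeddings are
covered by lines and fall outside the range of those theorems.

We also show that the theorem cannot be extended in either of two obvious
directions. By Theorem \ref{thm:sharp}, property $N_{3,3}$ fails for all trees
with at least four leaves but one. By Proposition \ref{prop:kappa}, the edge
invariants of the $\kappa$-state model have nonlinear minimal relations for
every $\kappa\ge3$. We do not determine the remainder of the resolution, and we
prove nothing new about generators of the full ideal for $\kappa\ge3$.

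\smallskip

Section \ref{sec:ideals} fixes notation and states the results we rely on.
Section \ref{sec:two} studies how the minors of two flattenings interact, by
passing to representations of symmetric groups as in \cite{LM,Rai}. This is all
that is needed for binary trees. Vertices of higher valency take more work. In
Section \ref{sec:param} we introduce modules of functions on the parameter
space of a star tree, and in Section \ref{sec:stars} we use them in an
induction that merges pairs of leaves. The idea of obtaining syzygies by
merging tensor factors comes from Snowden \cite{Sno}. The last two sections
contain the proofs of the main theorem and of its sharpness.

\section{Flattenings, phylogenetic ideals, and relations}\label{sec:ideals}

Let $T$ be a tree with leaves $1,\dots,n$, where $n\ge3$, whose internal
vertices have valency at least 3. Attach to leaf $i$ a nonzero complex vector
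space $V_i$, whose dimension is the number of states observed there. For
$A\subseteq[n]$ put $V_A=\bigotimes_{i\in A}V_i$, and let $S=\Sym V_{[n]}$. The
generic tensor flattens to a matrix according to the bipartition
$A\,|\,[n]\setminus A$. We write $I_A=I_{[n]\setminus A}$ for the ideal of its
$3\times3$ minors. Define
$$\ida_T=\sum_A I_A,$$
where $A$ runs over the sets of leaves lying in a union of components of
$T\setminus\{v\}$, for internal vertices $v$. For a binary tree these are the
splits given by edges, and for a star they are all bipartitions.

By \cite{Rai}, for a star $\ida_T$ is the ideal of all polynomials vanishing on
sums of two rank one tensors. It follows from \cite[Theorem 1.7]{DK} that, for
any $T$, it is the prime ideal of the general Markov model with two states at
each internal vertex. The usual 2-state model is the case $\dim V_i=2$.

For a graded $S$-module $M$ we abbreviate $\Tor_p^S(M,\C)$ to $\Tor_p(M)$. Thus
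$\Tor_0(M)$ records the minimal generators of $M$, and $\Tor_1(M)$ the minimal
relations among them.

\begin{thm}\label{thm:main}
For every tree $T$ and all spaces $V_i$, the space $\Tor_1(\ida_T)$ is
concentrated in degree $4$. That is, the relations among the cubic generators
of $\ida_T$ are generated by linear relations.
\end{thm}

\begin{thm}\label{thm:sharp}
Let all $V_i$ have dimension $2$, and let $n\ge4$. If $T$ is the binary tree
with four leaves, then $\ida_T$ satisfies $N_{3,p}$ exactly for $p\le3$. For
every other tree $\Tor_2(\ida_T)$ is nonzero in degree $6$, so $\ida_T$
satisfies $N_{3,p}$ exactly for $p\le2$.
\end{thm}

The group $\prod_iGL(V_i)$ acts on all of these objects. The \emph{type} of an
irreducible constituent $\bigotimes_i S_{\lambda^i}V_i$ is the tuple of
partitions $(\lambda^1,\dots,\lambda^n)$. We shall use the following facts.

\begin{enumerate}
\item[(F1)] The $3\times3$ minors of a generic matrix have only linear minimal
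relations \cite{Las}. So $\Tor_1(I_A)$ is concentrated in degree 4.

\item[(F2)] For the star with four leaves and $\dim V_i=2$, the minimal
resolution of $\ida_T$ begins
$$\cdots\to S(-5)^{48}\oplus S(-6)^{20}\to S(-4)^{78}\to S(-3)^{32}\to\ida_T\to0.$$
This is in \cite[\S6]{LW}, and is the only machine computation on which we
depend.

\item[(F3)] Let $V_i'\subseteq V_i$ be subspaces. A type in which each
$\lambda^i$ has at most $\dim V_i'$ rows has the same multiplicity in
$\Tor_p(\ida_T)$ for the $V_i'$ as for the $V_i$. Indeed, the two Koszul
complexes agree in all weights supported on the $V_i'$. This is the inheritance
principle of \cite{LM}. Taking $\dim V_i'=1$ amounts to deleting leaf $i$.
\end{enumerate}

Finally, for homogeneous ideals $\idb,\idb'$ the sequence
$0\to\idb\cap\idb'\to\idb\oplus\idb'\to\idb+\idb'\to0$ gives an exact sequence
\begin{equation}\label{eq:MV}
\Tor_1(\idb)\oplus\Tor_1(\idb')\longrightarrow\Tor_1(\idb+\idb')
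\longrightarrow\Tor_0(\idb\cap\idb').
\end{equation}
Most of our effort will go into finding generators of intersections.

\section{The minors of two flattenings}\label{sec:two}

Write $[\lambda]$ for the irreducible representation of $\Sg_d$ indexed by
$\lambda$. For an $\Sg_d$-module $W$ and a 3-element set $K\subseteq[d]$, let
$W_K$ be the subspace of vectors that are alternating under permutations of
$K$. Then $W^+=\sum_KW_K$ is the sum of the isotypic components with at least
three rows. By the Cauchy formula,
\begin{equation}\label{eq:cauchy}
(I_A)_d=\Big((V_A^{\otimes d})^+\otimes V_{[n]\setminus A}^{\otimes d}\Big)^{\Sg_d}.
\end{equation}
Recall that $[3,1,1]=\Lambda^2[4,1]$. The wedge product is a perfect pairing of
this module with itself, with values in the sign representation
$\Lambda^4[4,1]$.

\begin{lem}\label{lem:form}
Let $d\ge5$, and let $\lambda,\mu$ be partitions of $d$ with at least three
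rows. Suppose a nonzero bilinear form $\psi$ on $[\lambda]\times[\mu]$ vanishes
on $[\lambda]_K\times[\mu]_L$ whenever $K\cup L\ne[d]$. Then $d=5$,
$\lambda=\mu=(3,1,1)$, and $\psi$ is a multiple of the wedge product.
\end{lem}

\begin{proof}
In every $\Sg_4$-module,
\begin{equation}\label{eq:tetra}
W_{123}\subseteq W_{124}+W_{134}+W_{234}.
\end{equation}
Only $[1^4]$ and $[2,1,1]$ need checking. The first is clear. In the second,
$W_{ijk}$ is spanned by the triangle
$t_{ijk}=e_i\wedge e_j+e_j\wedge e_k+e_k\wedge e_i$, and a signed sum of the four
triangles is zero.

For $d\ge7$ the hypothesis gives $\psi=0$ at once. For $d=6$ only disjoint
$K,L$ remain. Applying \eqref{eq:tetra} to $K$ and one element of $L$ again
gives $\psi=0$. So $d=5$.

Fix $b\in[\mu]_{145}$. The functional $\psi(\cdot,b)$ kills $[\lambda]_K$ unless
$K\supseteq\{2,3\}$. It therefore kills every constituent with at least three
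rows in the restrictions of $[\lambda]$ to the stabilizer of 2 and to the
stabilizer of 3. If $\lambda$ has four or more rows, the functional is zero. If
$\lambda=(2,2,1)$, it lies in two copies of $[2,2]$ in $[\lambda]^*$, one for
each stabilizer. These copies are distinct, since the stabilizers generate
$\Sg_5$, and each is irreducible under permutations of $\{1,4,5\}$. So again
the functional is zero. By symmetry, $\lambda=\mu=(3,1,1)$.

Now $\psi$ is determined by the numbers $\psi(t_K,t_L)$ with $|K\cap L|=1$.
These are indexed by the ordered pairs $(K\setminus L,L\setminus K)$ of disjoint
2-element sets. The relation among four triangles gives
$\psi(t_{123},t_{145})=\pm\psi(t_{234},t_{145})$. So, up to a fixed sign, the
number is unchanged when one member of the pair is altered and the other is
kept. Such moves connect all pairs, because the Petersen graph is connected and
not bipartite. Hence $\psi$ is unique up to a scalar. The wedge product
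satisfies the hypothesis: if $K\cup L\neq[5]$, then $t_K$ and $t_L$ lie in
$\Lambda^2$ of a 3-dimensional space.
\end{proof}

\begin{prop}\label{prop:two}
Let $[n]=A\sqcup C\sqcup C'\sqcup B$.
\begin{enumerate}
\item[(i)] In degrees at least $5$, the only possible type in
$\Tor_0(I_A\cap I_B)$ for the group $GL(V_A)\times GL(V_B)\times GL(V_{C\cup C'})$
is $\big((3,1,1),(3,1,1),(1^5)\big)$.
\item[(ii)] The ideal $(I_A\cap I_B)+I_{A\cup C}$ is generated in degrees at
most $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J=I_A\cap I_B$ and $d\ge5$. By \eqref{eq:cauchy}, a linear functional on
$J_d$ is an $\Sg_d$-invariant multilinear form $\psi(a,c,c',b)$ on
$$(V_A^{\otimes d})^+\times V_C^{\otimes d}\times V_{C'}^{\otimes d}\times(V_B^{\otimes d})^+ .$$
Suppose it kills $S_1J_{d-1}$. If $a$ is alternating in $K$, $b$ is alternating
in $L$, and $K\cup L$ omits an index, then the image of
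$a\otimes c\otimes c'\otimes b$ in $S_d$ lies in $S_1J_{d-1}$. So Lemma
\ref{lem:form} applies for each $c,c'$. If $\psi$ is nonzero on a product
$[\lambda]\times[\nu]\times[\nu']\times[\mu]$ of irreducible submodules, then
$\lambda=\mu=(3,1,1)$, and on that product
$$\psi(a,c,c',b)=(a\wedge b)\,\phi(c,c'),$$
where $\phi$ transforms by the sign character. This proves (i).

Being nonzero, $\phi$ is a perfect pairing of $[\nu]$ with $[\nu']$. Hence
$\psi$ is a perfect pairing of $[\lambda]\otimes[\nu]$ with $[\nu']\otimes[\mu]$.
If the functional also kills $J\cap I_{A\cup C}$, this forces
$([\lambda]\otimes[\nu])^+=0$. That is impossible, since the restriction of
$[3,1,1]$ to $\Sg_3$ is the regular representation. So
$J_d\subseteq S_1J_{d-1}+I_{A\cup C}$, which proves (ii).
\end{proof}

\begin{cor}\label{cor:three}
Theorem \ref{thm:main} holds for $n=3$.
\end{cor}

\begin{proof}
By (F1), it suffices to show that the kernel $N$ of
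$I_1\oplus I_2\oplus I_3\to\ida_T$ is generated in degrees at most 4. Each $I_i$
is a sum of full isotypic components of $S$. So $N$ is spanned by the elements
$(f,-f,0)$, with $f\in I_1\cap I_2$ of a single type, and by their analogs for
the other two pairs. Let $\deg f\ge5$. If the type of $f$ is not the one in
Proposition \ref{prop:two}(i), then $(f,-f,0)\in S_1N$. If it is, then
$f\in I_3$, and the proposition shows that $f$ lies in both $S_1(I_1\cap I_3)$
and $S_1(I_2\cap I_3)$. Then $(f,-f,0)=(f,0,-f)+(0,-f,f)\in S_1N$.
\end{proof}

\begin{cor}\label{cor:rows}
If Theorem \ref{thm:main} holds for the star with $n$ leaves when all $V_i$
have dimension $2$, then it holds for that star and all $V_i$.
\end{cor}

\begin{proof}
Write $\ida=\ida_T$. By (F3) we need only consider types in which some
partition, say $\lambda^1$, has at least three rows. For each bipartition
$\sigma=B|C$ of $\{2,\dots,n\}$, put $\ida_\sigma=I_1+I_B+I_C$. The map
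$$\bigoplus_\sigma\ida_\sigma/I_1\longrightarrow\ida/I_1$$
is onto. In its kernel $\lambda^1$ always has at most two rows, because this is
so in $S/I_1$. Hence the induced map on $\Tor_1$ is onto in the types under
consideration. By Corollary \ref{cor:three}, each $\Tor_1(\ida_\sigma/I_1)$
vanishes in degrees at least 5. The exact sequence
$\Tor_1(I_1)\to\Tor_1(\ida)\to\Tor_1(\ida/I_1)$ and (F1) finish the proof.
\end{proof}

\section{Functions on the parameter space}\label{sec:param}

Let $U_1,\dots,U_m$ have dimension at least 2. In this section
$S=\Sym(U_1\otimes\dots\otimes U_m)$, and $R$ is the coordinate ring of the star
tree variety, which is parameterized by
\begin{equation}\label{eq:param}
v\,x^1\otimes\dots\otimes x^m+w\,y^1\otimes\dots\otimes y^m,
\qquad v,w\in\C,\quad x^i,y^i\in U_i^*.
\end{equation}
We regard $R$ as a ring of polynomials in $v,w,x,y$. To follow a secant line as
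it becomes tangent, substitute
\begin{equation}\label{eq:subst}
y^i=x^i+\varepsilon u^i,\qquad w=\tau/\varepsilon,\qquad v=s-\tau/\varepsilon .
\end{equation}
This is the usual secant bundle construction (see, for example, \cite{CLPS})
written in coordinates. For a polynomial $F(v,w,x,y)$, let $\ord F$ be the
order of its pole at $\varepsilon=0$ after the substitution. The entries of
\eqref{eq:param} have no pole.

Let $\iota$ be the involution exchanging $(v,x)$ with $(w,y)$. In the new
coordinates it is $(x,u,s,\tau)\mapsto(x+\varepsilon u,-u,s,\varepsilon s-\tau)$,
so it preserves $\ord$. The substitution is unchanged when $\varepsilon,\tau,u$
all change sign, so the coefficient of $\varepsilon^{-1}$ in any $F$ is odd in
$(\tau,u)$. Consequently
\begin{equation}\label{eq:trace}
\ord F\le1\quad\Longrightarrow\quad\ord(F+\iota F)\le0 .
\end{equation}

For $D,E\subseteq[m]$, set $\xi_i=2$ for $i\in D$ and $\eta_i=2$ for $i\in E$,
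and set all other $\xi_i,\eta_i$ to zero. Define $M(D,E;k)_d$ to be the space of
polynomials
$$F=\sum_{a+b=d}v^aw^bF_{a,b}\qquad\text{with }\ord F\le k,$$
where $F_{a,b}$ is homogeneous of degree $a-\xi_i$ in $x^i$ and of degree
$b-\eta_i$ in $y^i$, for each $i$. Then $M(D,E;k)$ is a graded $S$-module with a
compatible action of $\prod GL(U_i)$.

The highest weight vectors are easy to list. We write them with the first
coordinate of each $x^i$ and $y^i$ set to 1, and let $\delta_i$ be the second
coordinate of $y^i-x^i$. By Pieri's rule, the highest weight vectors of
$\Sym^aU_i\otimes\Sym^bU_i$ are the powers $\delta_i^{e}$ with $e\le\min(a,b)$.
For $e=(e_1,\dots,e_m)$ put $|e|=\sum e_i$, $\delta^e=\prod\delta_i^{e_i}$, and
$$\alpha=\max_i(e_i+\xi_i),\qquad\beta=\max_i(e_i+\eta_i),\qquad\gamma=d-|e|-k.$$
The highest weight vectors of $M(D,E;k)_d$ whose partitions have second rows
$e_1,\dots,e_m$ are then the products
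\begin{equation}\label{eq:hw}
p(v,w)\,\delta^e,\qquad p\text{ a form of degree $d$ divisible by }
v^\alpha,\ w^\beta\text{ and }s^\gamma .
\end{equation}
Here $s=v+w$, and the last condition is empty if $\gamma\le0$. It expresses
$\ord\le k$, since under \eqref{eq:subst} each $\delta_i$ has a simple zero, $w$
has a simple pole, and $s$ has neither. Restoring the first coordinates does
not change these orders. Note that $s$ is the highest weight vector of $S_1$.

Let $\epsilon\in\{0,1\}$ be the parity of $|e|$. The $\iota$-invariant vectors
\eqref{eq:hw} in $M(\emptyset,\emptyset;0)_d$ have the basis
$$(vw)^b(v-w)^\epsilon s^{d-2b-\epsilon}\delta^e,\qquad
\max_ie_i\le b\le\tfrac12\big(\min(d,|e|)-\epsilon\big).$$
The main theorem of \cite{Rai} states that the multiplicity of this type in
$R_d$ is the number of such integers $b$. Since $R$ is contained in the space
of invariants, it follows that
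\begin{equation}\label{eq:R}
R=M(\emptyset,\emptyset;0)^\iota .
\end{equation}

We need two further properties of these modules. The first bounds the
generators of two of them.

\begin{lem}\label{lem:gen}
The modules $N_1=M(\{1,2\},\emptyset;1)$ and $N_2=M(\{1\},\{2\};2)$ are generated
in degrees at most $4$.
\end{lem}

\begin{proof}
Let $N$ be either module. We begin with a multiplication rule. If
$F=p\delta^e\in N$ and $J\subseteq[m]$, then $S_1N$ contains
\begin{equation}\label{eq:pieri}
\Big(w\prod_{i\in J}(v\partial_v-\xi_i-e_i)
+(-1)^{|J|}\,v\prod_{i\in J}(w\partial_w-\eta_i-e_i)\Big)p\cdot\delta^{e+1_J}.
\end{equation}
To see this, denote the second coordinates of $x^i$, $y^i$ and a third point
$z^i$ simply by $x,y,z$. On the term $v^aw^b\delta^e$, the lowering operator
$L_i$ acts as multiplication by $(a-\xi_i-e_i)x+(b-\eta_i-e_i)y$. So
$(\deg p-\xi_i-\eta_i-2e_i)z-L_i$ acts as multiplication by
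$$(a-\xi_i-e_i)(z-x)+(b-\eta_i-e_i)(z-y).$$
Applying these operators for $i\in J$ gives an element of $N\otimes S_1$, with
$S_1$ written in the variables $z^i$. Its image in $N$ is $v$ times its value at
$z=x$ plus $w$ times its value at $z=y$. This is \eqref{eq:pieri}.

Now fix $d\ge5$ and $e$ for which the space \eqref{eq:hw} is nonzero. Any
vector in it that is divisible by $s$ lies in $sN_{d-1}$. So we may assume that
$\sigma=|e|+k-d\ge0$, and it is enough to find one vector \eqref{eq:hw} in $S_1N$
that is not divisible by $s$.

Suppose first that $d>\alpha+\beta$. Choose $i$ with $e_i>0$, and apply
\eqref{eq:pieri} with $J=\{i\}$ to $p\delta^{e-1_i}\in N_{d-1}$, where
$p=v^\alpha w^{d-1-\alpha}$. Modulo $s$ the result is
$(d+1-\xi_i-\eta_i-2e_i)\,wp\,\delta^e$, which is nonzero.

Now let $d=\alpha+\beta$. We must obtain $v^\alpha w^\beta\delta^e$. Put
$$J=\{i:e_i+\xi_i=\alpha\},\qquad J'=\{i:e_i+\eta_i=\beta\}.$$
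Suppose that $e_i>0$ on $J$ and $|J|\le\sigma+1$. Then
$v^{\alpha-1}w^\beta\delta^{e-1_J}\in N_{d-1}$. When \eqref{eq:pieri} is applied
to it, the first product vanishes and the second does not, so we are done. The
same holds with $J'$ in place of $J$.

\emph{The module $N_2$.} By symmetry assume $\alpha\ge\beta$, so that
$\alpha\ge3$ and $e_i>0$ on $J$. Let $Z=\{i\ge3:e_i=\alpha\}$. Since
$e_2\le\beta-2$, we have $Z\subseteq J\subseteq Z\cup\{1\}$. We are done if
$|J|=1$. Otherwise $Z\neq\emptyset$, so $\beta=\alpha$. If $|Z|\ge2$, then
$\sigma\ge(|Z|-2)\alpha+2\ge|Z|\ge|J|-1$. If $|Z|=1$, we may assume by symmetry
that $|J|=|J'|=2$. Then $e_1=e_2=\alpha-2$ and $\sigma\ge\alpha-2\ge1$.

\emph{The module $N_1$.} Here $\beta=\max e_i$ and $\beta\le\alpha\le\beta+2$.
So $\beta\ge2$ and $\alpha\ge3$, and $e_i>0$ on $J\cup J'$. Put $r=|J'|$, so that
$\sigma\ge(r-1)\beta+1-\alpha$. The case $r=1$ is done. If $r\ge4$, then
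$\sigma\ge2r-5\ge r-1$. If $r=3$, then either $\alpha\le\beta+1$ and
$\sigma\ge2$, or else $\alpha=\beta+2$, $J\subseteq\{1,2\}$ and $\sigma\ge1$.

Only $r=2$, $\sigma=0$ remains. An index $i\in J\setminus J'$ would have
$e_i=\alpha-2$, giving $\sigma\ge\beta-1>0$. So $J\subseteq J'$, and either
$|J|=1$ or $J=J'$. In the last case the vector is the product of
$v^{\alpha-1}w^{\beta-1}\delta^{e-1_J}\in N_{d-2}$ and $vw\,\delta^{1_J}\in R_2$.
\end{proof}

The second property describes what happens when a leaf is split in two. Suppose
that $U_j=V\otimes V'$ with $\dim V=\dim V'=2$, and that $j\notin D\cup E$. Let
$q$ be the determinant on $U_j^*$. Put $M=M(D,E;k)$, and let $M'$ be the
corresponding module for the list of spaces in which $U_j$ is replaced by the
two spaces $V,V'$. Restricting $x^j$ and $y^j$ to matrices of rank one gives an
$S$-linear map $\rho:M\to M'$. Define
$$Q(M)=\{(G,G')\in M(D\cup\{j\},E;k+1)\oplus M(D,E\cup\{j\};k+1):\ \ord(G+G')\le k\}.$$

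\begin{lem}\label{lem:split}
\begin{enumerate}
\item[(i)] $\ker\rho=\{G\,q(x^j)+G'q(y^j):(G,G')\in Q(M)\}$.
\item[(ii)] Fix a degree $d$ and $e=(e_i)_{i\ne j}$, and form $|e|,\alpha,\beta$
using only the indices $i\neq j$. Suppose that $n_1=|e|+k-\beta$ and
$n_2=|e|+k-\alpha$ are nonnegative. If they are not both zero, the image of
$\rho$ contains the corresponding isotypic component of $M'_d$ for
$\prod_{i\ne j}GL(U_i)$. If both are zero and $D=E$, it contains every $F$ in
that component with $\iota F=(-1)^kF$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion $\supseteq$ in (i) holds because $q(y^j)-q(x^j)$ is divisible by
$\varepsilon$. For the rest it suffices to treat highest weight vectors for
$\prod_{i\ne j}GL(U_i)$. Write $x,y$ for $x^j,y^j$. Such a vector has the form
$F=f(vx,wy)\,\delta^e$, where $f$ is homogeneous of degree $d$. Every term of
$f$ has degree at least $\alpha$ in the first argument and at least $\beta$ in
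the second, and $\ord f(vx,wy)\le|e|+k=d-\gamma$.

\emph{Step 1: translation into invariants.} Let $z_1,z_2,z_3\in\C^2$, write
$[12]=\det(z_1,z_2)$ and so on, and let $\Phi\in\mathcal H=\Hom(\C^2,U_j^*)$. Put
\begin{equation}\label{eq:hat}
\hat f=\frac{f\big([23]\Phi z_1,\ [31]\Phi z_2\big)}{[23]^\alpha\,[31]^\beta\,[12]^\gamma}.
\end{equation}
This is $SL_2$-invariant, of degree $d$ in $\Phi$, and of degrees $n_1$, $n_2$
and $n_3=d-\alpha-\beta$ in $z_1,z_2,z_3$. On the slice
\begin{equation}\label{eq:slice}
z_1=(1,0),\quad z_2=(1,\varepsilon),\quad z_3=(-s,-\tau),\quad \Phi=(x,u),
\end{equation}
we have $[12]=\varepsilon$, $[23]=\varepsilon v$ and $[31]=\varepsilon w$, with
$v,w$ as in \eqref{eq:subst}. The three conditions on $f$ therefore say exactly
that $\hat f$ has no pole along $[23]=0$, $[31]=0$ or $[12]=0$. Conversely, every
invariant polynomial of these degrees equals $\hat f$ for a unique $f$. One
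finds $f$ by evaluating at $z_1=(1,0)$, $z_2=(0,1)$, $z_3=(-1,-1)$, a point whose
orbit under $SL_2$ and rescaling of the $z_i$ is dense.

\emph{Step 2: a Koszul complex.} On $\PP^1\times\PP^1$, with coordinates
$z_1,z_2$, let $\mathcal F$ be the rank two bundle of binary quadratic forms
modulo the form with roots $z_1,z_2$. Thus $\det\mathcal F=\OO(1,1)$, and there is
an exact sequence
\begin{equation}\label{eq:F}
0\to\mathcal F^*\to\OO^3\to\OO(1,1)\to0,
\end{equation}
whose last map is given by the three symmetric bilinear forms. Let
$Z\subset\mathcal H\times\PP^1\times\PP^1$ be the zero scheme of the section
$q\circ\Phi$ of $\mathcal F$. Its fiber over a pair of distinct points is
$\{q(x)=q(y)=0\}$. Its fiber over a point of the diagonal is
$\{q(x)=dq_x(u)=0\}$. Both are complete intersections of dimension 6 that are
smooth in codimension one. They are thus normal, and being cones they are
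irreducible. So $Z$ is normal, and $[12]=0$ is a reduced irreducible divisor on
it. Moreover, the Koszul complex
$$0\to\OO(-1,-1)\to\mathcal F^*\to\OO\to\OO_Z\to0$$
is exact. For $n_1,n_2\ge0$ the bundle $\OO(n_1-1,n_2-1)$ has no higher
cohomology. We obtain an exact sequence of cohomology groups on
$\mathcal H\times\PP^1\times\PP^1$,
\begin{equation}\label{eq:coh}
H^0(\mathcal F^*(n_1,n_2))\to H^0(\OO(n_1,n_2))\to H^0(\OO_Z(n_1,n_2))
\to H^1(\mathcal F^*(n_1,n_2)).
\end{equation}
It stays exact when we tensor with forms of degree $n_3$ in $z_3$ and take
$SL_2$-invariants of a fixed degree in $\Phi$.

The symmetric bilinear forms generate all forms of bidegrees $(2,1)$ and
$(1,2)$. So, by \eqref{eq:F}, the last term of \eqref{eq:coh} is zero unless
$n_1=n_2=0$. In that case it is $\C[\mathcal H]\cdot[12]$, on which exchanging
$z_1$ and $z_2$ acts by $-1$.

\emph{Step 3: proof of (i).} Let $F\neq0$ and $\rho F=0$. Then $\hat f$ is a
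nonzero polynomial, so all $n_i\ge0$, and it vanishes on $Z$. By \eqref{eq:coh},
$\hat f=\phi(q\circ\Phi)$ for an invariant family $\phi$ of linear functionals on
binary quadratic forms which kill the form with roots $z_1,z_2$. Such a
functional is a combination of evaluations at $z_1$ and $z_2$. So
$$\hat f=\phi_1\,q(\Phi z_1)+\phi_2\,q(\Phi z_2).$$
Applying $\phi$ to forms that vanish at one of the two points shows that
$[12]\phi_1$ and $[12]\phi_2$ are polynomials. Applying it to the square of the
first coordinate shows that $\phi_1+\phi_2$ is regular on the slice
\eqref{eq:slice}.

Now use Step 1 with $(d,\alpha,\beta,\gamma)$ replaced by
$(d-2,\alpha-2,\beta,\gamma-1)$ and by $(d-2,\alpha,\beta-2,\gamma-1)$. It gives
polynomials $g,g'$ with $\hat g=[12]\phi_1$ and $\hat g'=[12]\phi_2$. Put
$$G=v^2g(vx,wy)\,\delta^e,\qquad G'=w^2g'(vx,wy)\,\delta^e.$$
These have the degrees required in $Q(M)$, and $F=Gq(x)+G'q(y)$. On the slice,
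$G$ and $G'$ are $\phi_1$ and $\phi_2$ multiplied by
$\varepsilon^{\gamma-d}[23]^\alpha[31]^\beta\delta^e$, a factor of order $k$.
Hence $(G,G')\in Q(M)$.

\emph{Step 4: proof of (ii).} Let $F=f(vx,wy)\delta^e\in M'$, so that $f$ is
defined on pairs of matrices of rank at most one. Formula \eqref{eq:hat} defines
a rational section on $Z$, with no pole except possibly along $[12]=0$. At the
generic point of that divisor, in the slice \eqref{eq:slice}, the rank one
matrices $x$ and $y$ are nonzero and congruent modulo $\varepsilon$. They can
therefore be factored into vectors that are congruent modulo $\varepsilon$. The
condition $\ord F\le k$ in $M'$ then shows that there is no pole. As $Z$ is
normal, $\hat f$ is regular. If $(n_1,n_2)\ne(0,0)$, it lifts by \eqref{eq:coh},
and Step 1 turns the lift into an element of $M$.

If $n_1=n_2=0$, then $\alpha=\beta=|e|+k$ and $d=\beta+\gamma$. The hypothesis
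$\iota F=(-1)^kF$ says that exchanging the arguments of $f$ multiplies it by
$(-1)^\alpha$. Exchanging $z_1$ and $z_2$ in \eqref{eq:hat} thus multiplies
$\hat f$ by $(-1)^{\alpha}(-1)^{d-\alpha-\beta-\gamma}=1$. So its image in the
last term of \eqref{eq:coh} is zero, and it lifts as before.
\end{proof}

\section{Relations for star trees}\label{sec:stars}

\begin{thm}\label{thm:star}
Theorem \ref{thm:main} holds for star trees. Equivalently, the secant line
variety of any Segre product of complex projective spaces satisfies $N_{3,2}$.
\end{thm}

\begin{proof}
We use induction on $n$. The case $n=3$ is Corollary \ref{cor:three}. By
Corollary \ref{cor:rows} we may assume that all $V_i$ have dimension 2, and then
the case $n=4$ is (F2). So let $n\ge5$ and $\ida=\ida_T$.

Call a type \emph{small} if each of $\lambda^5,\dots,\lambda^n$ has one row. By
(F2) and (F3), no small type occurs in $\Tor_1(\ida)$ in degree 5 or more. We
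must show the same for all other types.

Put $U_1=V_1\otimes V_2$ and $U_2=V_3\otimes V_4$. Let $\idb,\idb',\idc\subseteq\ida$
be the ideals of the star trees whose leaf spaces are, respectively,
$$(V_1,V_2,U_2,V_5,\dots,V_n),\qquad(U_1,V_3,V_4,V_5,\dots,V_n),\qquad
(U_1,U_2,V_5,\dots,V_n).$$
By induction, $\Tor_1(\idb)$ and $\Tor_1(\idb')$ are concentrated in degree 4.
Let $\mathcal C=\ida/(\idb+\idb')$. In view of \eqref{eq:MV} and the exact sequence
$\Tor_1(\idb+\idb')\to\Tor_1(\ida)\to\Tor_1(\mathcal C)$, it suffices to prove
two claims:
\begin{enumerate}
\item[(a)] $\Tor_1(\mathcal C)$ vanishes in degrees at least 5;
\item[(b)] in degrees at least 5, only small types occur in
$\Tor_0(\idb\cap\idb')$.
\end{enumerate}

We use the modules of Section \ref{sec:param} for the list
$(U_1,U_2,V_5,\dots,V_n)$. A prime denotes the corresponding object with $U_2$
split into $V_3,V_4$, and $\rho$ is restriction in that factor. Let
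$P=M(\{1\},\emptyset;1)$. By \eqref{eq:trace} and \eqref{eq:R}, the formula
$$G\longmapsto G\,q(x^1)+\iota\big(G\,q(x^1)\big)$$
defines maps $\pi:P\to S/\idc$ and $\pi':P'\to S/\idb'$, and $\rho\pi=\pi'\rho$.
Apply Lemma \ref{lem:split}(i) to the splitting of $U_1$, and average over
$\iota$. This gives
\begin{equation}\label{eq:images}
\pi(P)=\idb/\idc,\qquad\pi'(P')=\ida/\idb'.
\end{equation}

Next apply Lemma \ref{lem:split}(ii) to the splitting of $U_2$. If a type is not
small, then some $e_i$ belonging to $V_5,\dots,V_n$ is positive, so
$|e|+1\ge e_1+2$. For the module $P$ this gives $n_1\ge1$ and $n_2\ge0$. For the
module $H=M(\{1\},\{1\};1)$ it gives $n_1=n_2\ge0$. Hence, outside the small types,
\begin{equation}\label{eq:onto}
\rho:P\to P'\ \text{ is onto,}\qquad
\rho:H\to H'\ \text{ is onto on the $(-1)$-eigenspaces of $\iota$.}
\end{equation}

\emph{Proof of (a).} By \eqref{eq:images} and \eqref{eq:onto}, only small types
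occur in $\mathcal C$. For a graded $\Sym W$-module $N$, let $N\circ V$ be the
$\Sym(W\otimes V)$-module $\bigoplus_dN_d\otimes\Sym^dV$. The types that are not
small span an ideal of $S$, with quotient
$(\Sym V_{[4]})\circ V_5\circ\dots\circ V_n$. Therefore
$$\mathcal C=\mathcal C_0\circ V_5\circ\dots\circ V_n,$$
where $\mathcal C_0$ is the ideal of the star on the first four leaves, modulo
$I_{\{1,2\}}$. By (F2), $\mathcal C_0$ has a presentation with generators in
degree 3 and relations in degree 4.

This property passes from $N$ to $N\circ V$. Indeed, the operation is exact. The
module $(\Sym W)(-t)\circ V$ is generated by its degree $t$ part $\Sym^tV$. For
$t\ge1$ its relations are generated in degree $t+1$, by the binomials that
exchange the $V$-index of one variable with one of the $t$ indices in
$\Sym^tV$, because these exchanges generate all permutations of the
$V$-indices. This proves (a).

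\emph{Proof of (b).} Let $F\in(\idb\cap\idb')/\idc$ have a type that is not
small, and write $F=\pi(G)$. Then $\pi'(\rho G)=0$, that is,
$$(\rho G)\,q(x^1)=-\iota(\rho G)\,q(y^1).$$
So $\rho G=h'q(y^1)$ for a polynomial $h'$ with $\iota h'=-h'$. As
$\ord q(y^1)=0$, we have $h'\in H'$. By \eqref{eq:onto}, $h'=\rho h$ for some
$h\in H$ with $\iota h=-h$. Then $G-hq(y^1)$ lies in
$\mathcal K=\ker(\rho:P\to P')$, and its image under $\pi$ is still $F$. Thus the
submodule $\pi(\mathcal K)$ of $(\idb\cap\idb')/\idc$ contains every type that is
not small. Since $\idc$ is generated by cubics, it remains to show that
$\mathcal K$ is generated in degrees at most 4.

By Lemma \ref{lem:split}(i), $\mathcal K$ is a quotient of $Q(P)$. Projection to
the second entry gives an exact sequence
$$0\longrightarrow N_1\longrightarrow Q(P)\longrightarrow N_2,$$
with $N_1,N_2$ as in Lemma \ref{lem:gen}. By that lemma, we need only see that
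the last map is onto. Let $G'$ be a vector \eqref{eq:hw} in $N_2$, with
exponents $\alpha,\beta,\gamma$. If $\gamma<0$, then $(0,G')\in Q(P)$. Otherwise
write $G'=v^\alpha w^\beta s^\gamma r(v,w)\,\delta^e$ and put
$$G=\pm\,v^{\max(\alpha,\beta)}\,w^{\min(\alpha,\beta)}\,s^\gamma\, r(v,w)\,\delta^e .$$
Then $G\in M(\{1,2\},\emptyset;2)$, since $\max(\alpha,\beta)$ is at least $e_1+2$
and $e_2+2$, and $\min(\alpha,\beta)$ is at least every $e_i$. As $v\equiv-w$
modulo $s$, one choice of sign cancels the poles of order 2 in $G+G'$. For that
choice $(G,G')\in Q(P)$.
\end{proof}

\section{Relations for the phylogenetic ideal: arbitrary $T$}\label{sec:trees}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on the number of internal vertices, allowing arbitrary leaf
spaces. Trees with one internal vertex are covered by Theorem \ref{thm:star}.
(For binary trees, Corollary \ref{cor:three} is enough.)

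Otherwise choose an internal edge, with split $L|L'$. Collapse the part of $T$
on the side of $L'$ to a single leaf with space $V_{L'}$, and let
$\idb\subseteq S$ be the ideal of the resulting tree. Define $\idb'$ by
collapsing the other side. Then $\ida_T=\idb+\idb'$, and the theorem holds for
$\idb$ and $\idb'$ by induction. We may write $\idb=\sum_AI_A$ and
$\idb'=\sum_BI_B$ for certain sets $A\subseteq L$ and $B\subseteq L'$, among
which are $L$ and $L'$ themselves.

By \eqref{eq:cauchy},
$$\idb_d=(X\otimes V_{L'}^{\otimes d})^{\Sg_d},\qquad
X=\sum_A(V_A^{\otimes d})^+\otimes V_{L\setminus A}^{\otimes d}.$$
Likewise $\idb'_d=(V_L^{\otimes d}\otimes X')^{\Sg_d}$, where $X'$ is the
analogous sum over the sets $B$. The intersection of these spaces is
$(X\otimes X')^{\Sg_d}$. Taking invariants is exact, so
$$\idb\cap\idb'=\sum_{A,B}I_A\cap I_B=\sum_{A,B}\big((I_A\cap I_B)+I_L\big).$$
By Proposition \ref{prop:two}(ii), with $C=L\setminus A$, this ideal is generated
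in degrees at most 4. So \eqref{eq:MV} shows that $\Tor_1(\ida_T)$ vanishes in
degrees at least 5. It vanishes in degrees below 4 because $\ida_T$ is
generated by cubics.
\end{proof}

\section{Sharpness: the next step, and more states}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For the binary quartet, $\ida_T$ is the ideal of $3\times3$ minors of a generic
$4\times4$ matrix. The four terms of its resolution are generated in degrees
$3,4,5,8$ \cite{Las}.

Any other tree with $n\ge4$ becomes, after leaves are deleted, either the star
with four leaves or the binary tree with five. By (F3) it suffices to treat
these two, and the first is (F2). For the second,
$\ida_T=I_{\{1,2\}}+I_{\{4,5\}}$ is the star tree ideal for $4\times2\times4$
tensors. By (F3) again, we may replace this format by $3\times2\times3$.

So let $V=\C^3\otimes\C^2\otimes\C^3$, and let $R$ be the coordinate ring of the
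star tree variety. We count the type $\big((2,2,2),(5,1),(2,2,2)\big)$ in the
Koszul complex with terms $\Lambda^pV\otimes R_{6-p}$. A constituent of $R$ can
contribute only if its two outer partitions $\lambda,\mu$ lie inside $(2,2)$. It
must be paired with the complements $\lambda^c,\mu^c$ in $(2,2,2)$. The middle
factors are then given by the constituents with at most two rows of
$[\lambda]\otimes[\mu]$ and of $[\lambda^c]\otimes[\mu^c]\otimes\mathrm{sgn}$.
Writing $\langle t\rangle$ for the $SL_2$-module $\Sym^t\C^2$, we get:
$$\begin{array}{c|c|c|c|c}
p&\lambda,\ \mu&\text{in }R_{6-p}&\text{in }\Lambda^pV&\text{copies of }\langle4\rangle\\ \hline
6&\emptyset,\ \emptyset&\langle0\rangle&\langle0\rangle&0\\
5&(1),\ (1)&\langle1\rangle&\langle1\rangle+\langle3\rangle&1\\
4&(2),\ (2)&\langle2\rangle&\langle0\rangle+\langle4\rangle&1\\
4&(1,1),\ (1,1)&\langle2\rangle&\langle0\rangle+\langle2\rangle&1\\
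4&(2),\ (1,1)\text{ in either order}&\langle0\rangle&\langle2\rangle&0\\
3&(2,1),\ (2,1)&\langle1\rangle+\langle3\rangle&\langle1\rangle+\langle3\rangle&3\\
2&(2,2),\ (2,2)&\langle0\rangle+\langle4\rangle&\langle0\rangle&1
\end{array}$$
The Euler characteristic is $-1+2-3+1=-1$, so $\Tor_p(R)_6\ne0$ for some odd $p$.
Since the ideal is generated by cubics, $p$ is neither 1 nor 5. Hence $p=3$,
and $\Tor_2$ of the ideal is nonzero in degree 6.
\end{proof}

For the model with $\kappa$ states at every vertex, the \emph{edge invariants}
of \cite{AR} are the $(\kappa+1)\times(\kappa+1)$ minors of the edge flattenings.
Their relations are linear for a single edge \cite{Las}, but this does not
survive on larger trees.

\begin{prop}\label{prop:kappa}
For every $\kappa\ge3$, the ideal generated by the edge invariants of the
$\kappa$-state model on the binary $5$-taxon tree has a minimal relation of
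degree $\kappa+3$.
\end{prop}

\begin{proof}
View the tensor as having format $\kappa^2\times\kappa\times\kappa^2$. The ideal
is $I+I'$, where $I$ and $I'$ are spanned by the types whose first and last
partitions, respectively, have more than $\kappa$ rows. Consider the type
$$\big((3,1^\kappa),\ (\kappa-1,2,2),\ (3,1^\kappa)\big).$$
It occurs in $S$ if and only if $[\kappa-1,2,2]$ occurs in
$[\kappa+1,1,1]^{\otimes2}$, as one sees by conjugating both outer partitions.
For $\kappa=3$ this holds by the character table of $\Sg_6$. It persists when a
box is added to all three first rows, since a product of highest weight vectors
is nonzero. So the type occurs in $I\cap I'$.

If it occurred in $S_1(I\cap I')$, it would come from a type with both outer
partitions equal to $(2,1^\kappa)$. The middle partition of that type lies in
$[\kappa+1,1]^{\otimes2}$, so it has at most two boxes below its first row.
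Adding one box cannot give $(\kappa-1,2,2)$. Hence $I\cap I'$ has a minimal
generator of degree $\kappa+3$. As $I$ and $I'$ are generated in degree
$\kappa+1$, the last map in \eqref{eq:MV} is onto in degree $\kappa+3$, and so
$\Tor_1(I+I')_{\kappa+3}\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} E.~S. Allman and J.~A. Rhodes. Phylogenetic ideals and varieties
for the general Markov model. \emph{Adv. Appl. Math.} 40 (2008), 127--148.

\bibitem{ARSZ} E.~S. Allman, J.~A. Rhodes, B.~Sturmfels and P.~Zwiernik. Tensors
of nonnegative rank two. \emph{Linear Algebra Appl.} 473 (2015), 37--53.

\bibitem{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan. Singularities and
syzygies of secant varieties of smooth projective varieties. arXiv:2502.19703.

\bibitem{DK} J.~Draisma and J.~Kuttler. On the ideals of equivariant tree
models. \emph{Math. Ann.} 344 (2009), 619--644.

\bibitem{GSS} L.~D. Garcia, M.~Stillman and B.~Sturmfels. Algebraic geometry of
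Bayesian networks. \emph{J. Symbolic Comput.} 39 (2005), 331--355.

\bibitem{Lac} J.~Lacini. Effective syzygies of secant varieties.
arXiv:2610.10880.

\bibitem{LM} J.~M. Landsberg and L.~Manivel. On the ideals of secant varieties
of Segre varieties. \emph{Found. Comput. Math.} 4 (2004), 397--422.

\bibitem{LW} J.~M. Landsberg and J.~Weyman. On the ideals and singularities of
secant varieties of Segre varieties. \emph{Bull. Lond. Math. Soc.} 39 (2007),
685--697.

\bibitem{Las} A.~Lascoux. Syzygies des vari\'et\'es d\'eterminantales.
\emph{Adv. Math.} 30 (1978), 202--237.

\bibitem{PS} L.~Pachter and B.~Sturmfels. Tropical geometry of statistical
models. \emph{Proc. Natl. Acad. Sci. USA} 101 (2004), 16132--16137.

\bibitem{Rai} C.~Raicu. Secant varieties of Segre--Veronese varieties.
\emph{Algebra Number Theory} 6 (2012), 1817--1868.

\bibitem{Rub} E.~Rubei. Resolutions of Segre embeddings of projective spaces of
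any dimension. \emph{J. Pure Appl. Algebra} 208 (2007), 29--37.

\bibitem{Sno} A.~Snowden. Syzygies of Segre embeddings and $\Delta$-modules.
\emph{Duke Math. J.} 162 (2013), 225--277.

\end{thebibliography}

\end{document}
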